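\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Park}{{\sf Park}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title{Fuss parking spaces: a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
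Let $W$ be an irreducible real reflection group with Coxeter number $h$ and let
$k\geq 1$. Rhoades defined a noncrossing and an algebraic parking space for
$W\times\ZZ_{kh}$. By four separate arguments he showed that they have the same
character in types ABCDI (his Weak Conjecture) and can be identified as sets with a
group action in types BCDI (his Intermediate Conjecture). We give one argument which
proves both statements for every $W$ and $k$. It uses no classification, diagram
models, enumerative formulas or Cherednik algebras. The system of parameters is
$v\mapsto U(v)^k v$ for an explicit symmetric matrix $U$, and the parking function of a
fixed point records the chambers which the point visits as it is rotated.
\end{abstract}
\maketitle

\section{Introduction}

A {\sf $k$-parking function} of size $n$ is a sequence of $n$ positive integers whose
$i^{th}$ smallest entry is at most $k(i-1)+1$. There are $(kn+1)^{n-1}$ of them, and
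$\symm_n$ permutes them. Extending the case $k=1$ of Armstrong, Reiner and Rhoades
\cite{ARR}, Rhoades \cite{Rhoades} attached two analogs of this set to each irreducible
real reflection group $W$. One is a set $\Park^{NC}_W(k)$ built from noncrossing
partitions. The other is the fixed locus $V^\Theta$ of a homogeneous system of
parameters (hsop) $\Theta$ of degree $kh+1$. Both carry actions of $W\times\ZZ_{kh}$.

The main result of \cite{Rhoades} computes the character of $\Park^{NC}_W(k)$ in types
ABCDI and, in types BCDI, finds a reduced $V^\Theta$ in equivariant bijection with it.
Theorem~\ref{main} below gives both conclusions for every $W$.

\subsection{The construction in type A}
For $v\in\CC^n$ with coordinate sum zero, put $P_v(z)=\prod_i(z-v_i)$. Our locus
$V^\Theta$ consists of those $v$ for which each critical value of $P_v$ is zero or a
$k^{th}$ root of unity. For $n=3$ and $k=1$, the polynomial $z^3$ contributes one vector,
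$z^3+1$ contributes six, and the three cubics with critical values $\{0,1\}$ contribute
three each. These are the $16$ parking functions.

\subsection{The idea of the proof}
In general the critical values are replaced by the eigenvalues of a matrix $U(v)$. The
vectors with no eigenvalue in $[0,\infty)$ fall into $|W|$ chambers. As a generic vector
is multiplied by $e^{-\ii\phi/h}$ for $0\leq\phi\leq2\pi$, it passes through a sequence
of chambers which spells a reduced factorization of a Coxeter element.

The main point is that this sequence and the eigenvalues determine the vector. To see
this, send $v$ to the average of all vectors having the same data. This map is
holomorphic and has linear growth, so it is linear, and one evaluation shows that it is
the identity. Letting the eigenvalues collide at zero and the roots of unity then gives
the bijection with parking functions.

\subsection{Earlier work}
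The proof in \cite{Rhoades} lists orbits in type I. In the other types it uses
Armstrong's diagram models \cite{Armstrong}, Reiner's parenthesizations, the annular
model of Krattenthaler--M\"uller and Kim, and a product formula of Athanasiadis. Rhoades
later obtained the bijection in type A \cite{Evidence}, using a theorem of Etingof on
Cherednik algebras. Douvropoulos and Josuat-Verg\`es \cite{DJV} established the
restriction of the character formula to $W$ in all types, and Stack \cite{Stack}
extended the constructions to complex groups. The recent preprint \cite{Chataland} treats
noncrossing parking functions for parameters more general than $kh+1$. We have seen only
excerpts of it and it may overlap with this paper, so we claim no priority for the
statement of Theorem~\ref{main} in the exceptional types.

Several ideas used here are borrowed, although we prove what we need of them. The
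matrix $B$ of Section~\ref{spectrum} is Saito's \cite{Saito}. In Dubrovin's Frobenius
structure \cite{Dubrovin}, $U$ corresponds to multiplication by the Euler field and
$\Theta$ to a power of that field. The spectrum of $U$ is the Lyashko--Looijenga map
\cite{Looijenga}. Our chambers, their labels, and the behavior of the labels under
Hurwitz moves and collisions are adapted from Bessis \cite{BessisK}. Gordon and Ripoll
rephrased the conjecture of \cite{ARR} in Bessis's framework, as reported by Douvropoulos
\cite{DouReport}, who also used rotation of spectra to prove cyclic sieving
\cite{DouCSP}. Proposition~\ref{generic} is a version of a theorem in \cite{BessisK}. It
is proved there by matching a degree with the number $n!h^n/|W|$ of reduced
factorizations, which has to be computed separately. The averaging argument above, which
we have not seen elsewhere, removes that step.

\subsection{Organization}
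{\bf Section 2} lists the results we quote, and {\bf Section 3} states the theorem.
{\bf Section 4} constructs $U$ and the chambers. {\bf Section 5} contains the averaging
argument, and {\bf Section 6} completes the proof. {\bf Section 7} discusses other
choices of hsop, and {\bf Section 8} poses a problem.

\section{Background}

\subsection{Notation}
The group $W$ acts irreducibly on $V=\CC^n$ by real orthogonal matrices, and
$\langle x,y\rangle=x^\top y$. Let $T$ be its set of reflections and $c$ a Coxeter
element, of order $h$. The generator $g$ of $\ZZ_{kh}$ acts on $V$ by
$\omega=e^{2\pi\ii/kh}$.\footnote{This is the convention of \cite{Evidence}. Applying an
automorphism of $\CC$ replaces $\omega$ by any conjugate over the field of definition of
$W$. This covers all primitive roots for Weyl groups, and in type I$_2(m)$ those with
$\omega^k=e^{\pm2\pi\ii/m}$, as required in \cite[Section 5]{Rhoades}.}
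We write $V^w$ for the fixed space of $w$, and $W_v$, $W_X$ for pointwise stabilizers.
Reflecting hyperplanes are called {\sf mirrors}. Let $\rk(v)$ be the dimension of the
span of the roots orthogonal to $v$, and call $v$ {\sf regular} if $\rk(v)=0$.

\subsection{Reflection groups}
The following facts are in \cite[Section 1.12 and Chapter 3]{Humphreys}.
\begin{enumerate}
\item[(F1)] The group $W_v$ is generated by reflections, so its fixed space has
codimension $\rk(v)$. The ring $\CC[V]^W$ is freely generated by homogeneous polynomials
$f_1,\dots,f_n$. The map $f=(f_1,\dots,f_n):V\to\CC^n$ is proper and surjective, and its
fibers are the $W$-orbits. The determinant of $J=(\partial f_i/\partial x_j)$ is a product
of linear forms, one defining each mirror.
\item[(F2)] We have $|T|=nh/2$ and $V^c=0$. The degrees $d_i=\deg f_i$ satisfy
$d_1\leq\dots\leq d_{n-1}<d_n=h$. There is a regular vector $v_0$ with
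$cv_0=e^{-2\pi\ii/h}v_0$.
\end{enumerate}
(The strict inequality follows from $d_i+d_{n+1-i}=h+2$ and the uniqueness of the
quadratic invariant.)

\subsection{Noncrossing partitions}
Let $\ell_T$ be word length with respect to $T$, and write $u\leq u'$ if
$\ell_T(u)+\ell_T(u^{-1}u')=\ell_T(u')$. The elements $u\leq c$ are the
{\sf $W$-noncrossing partitions}. They include the product of any consecutive subword of a
$T$-reduced word for $c$.
\begin{enumerate}
\item[(F3)] We have $\ell_T(w)=n-\dim V^w$. If $u\leq u'$ then $V^u\supseteq V^{u'}$, and
an element $u\leq c$ is determined by $V^u$ (Carter, Brady--Watt; see
\cite[Chapter 2]{Armstrong}).
\item[(F4)] Any two $T$-reduced words for an element $u\leq c$ are connected by
{\sf Hurwitz moves} $(r,r')\mapsto(rr'r,r)$ on adjacent letters and their inverses
\cite[Lemma 1.4.3, Proposition 1.6.1]{BessisDual}. See \cite{BDSW} for a short uniform
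proof.
\end{enumerate}

We also use the theorems of B\'ezout and Liouville, Riemann's extension theorem, and the
fact that a proper polynomial map $\CC^n\to\CC^n$ is open and surjective, with finite
fibers of bounded size.

\section{Definitions and Main Theorem}

\subsection{The noncrossing parking space}
By (F3) we may use group elements in place of the flats of \cite{Rhoades}.

\begin{defn}
The set $\Park^{NC}_W(k)$ consists of the symbols $[w;u_1,\dots,u_k]$ with
$u_1\leq\dots\leq u_k\leq c$, where $w\in W$ matters only through the coset $wW_{X}$,
$X=V^{u_1}$. The group $W$ multiplies $w$ on the left, and
\[
g.[w;u_1,\dots,u_k]=[wb^{-1};\,bu_1b^{-1},\,bu_1,\dots,bu_{k-1}],
\qquad b=cu_k^{-1}.
\]
\end{defn}

This is the action of \cite[Section 3.1]{Rhoades}, written out on multichains. Define the
{\sf coset sequence} $(C_j)_{j\in\ZZ}$ of $[w;u_1,\dots,u_k]$ by
\[
C_j=wW_Xu_j\quad(1\leq j\leq k),\qquad C_{j+k}=C_jc\quad(j\in\ZZ).
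\]

\begin{lemma}\label{shift}
A parking function is determined by its coset sequence. On coset sequences, $W$ acts by
left multiplication and $g$ acts by $(C_j)\mapsto(C_{j-1})$.
\end{lemma}

\begin{proof}
We have $C_1=wW_X$. For $1\leq j\leq k$, the common fixed space of $C_1^{-1}C_j=W_Xu_j$
is $V^{u_j}$, which determines $u_j$. The claim about $W$ is clear. Applying $g$ replaces
$W_X$ by $bW_Xb^{-1}$. The new first coset is $wW_Xb^{-1}=C_kc^{-1}=C_0$, and for
$2\leq j\leq k$ the new $j^{th}$ coset is $wW_Xb^{-1}bu_{j-1}=C_{j-1}$.
\end{proof}

\subsection{The algebraic parking space}
By an {\sf hsop} we mean a $W$-equivariant polynomial map
$\Theta=(\theta_1,\dots,\theta_n):V\to V$, homogeneous of degree $kh+1$, which vanishes
only at $0$. The ideal $(\Theta-\xx)=(\theta_1-x_1,\dots,\theta_n-x_n)$ cuts out the fixed
locus $V^\Theta$, and $\Park^{alg}_W(k)=\CC[V]/(\Theta-\xx)$.

\subsection{The Main Theorem}
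Let $\mult_w(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $w$.

\begin{theorem}\label{main}
For every $W$ and every $k\geq1$ there is an hsop $\Theta$ such that
\begin{enumerate}
\item $V^\Theta$ consists of $(kh+1)^n$ points of multiplicity one, and
\item there is a $W\times\ZZ_{kh}$-equivariant bijection $V^\Theta\to\Park^{NC}_W(k)$.
\end{enumerate}
The modules $\Park^{NC}_W(k)$ and $\Park^{alg}_W(k)$ both have character
$\chi(w,g^d)=(kh+1)^{\mult_w(\omega^d)}$.
\end{theorem}

Parts (1) and (2) are the Intermediate Conjecture of \cite{Rhoades}, and the last sentence
is the Weak Conjecture. The corollaries drawn there from the latter, on cyclic sieving
and on the finite torus, therefore hold unconditionally.

\section{The spectrum and the chambers}\label{spectrum}

\subsection{The matrix $U$}
Put $\epsilon=(0,\dots,0,1)$. For $i<n$, the equation $f_i(cv_0)=f_i(v_0)$ forces
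$f_i(v_0)=0$. Rescale $v_0$ so that $f(v_0)=-\epsilon$.

The entries of $JJ^\top$ are invariants of degrees $d_i+d_j-2<2h$. Hence
\[
JJ^\top=B_0+f_nB,
\]
where $B_0$ and $B$ are symmetric matrices over $\CC[f_1,\dots,f_{n-1}]$. Write
$(\det J)^2=\Delta(f_1,\dots,f_n)$. This invariant has degree $nh$, so the coefficient
$\det B$ of $f_n^n$ is a constant and $\Delta(-\epsilon)=(-1)^n\det B$. Since $v_0$ is
regular, $\det B\neq0$.

\begin{defn}
Let $U=J^\top B^{-1}J$. The {\sf spectrum} $L(v)$ of $v\in V$ is the multiset of
eigenvalues of $U(v)$. We also call these the eigenvalues of $v$.
\end{defn}

The matrix $U$ is symmetric. Its entries are homogeneous polynomials of degree $h$,
because $(B^{-1})_{ij}$ has degree $h+2-d_i-d_j$. From $J(wv)=J(v)w^{-1}$ we get
$U(wv)=wU(v)w^{-1}$. For $t\in\CC$, call $y$ a {\sf $t$-translate} of $v$ if
$f(y)=f(v)-t\epsilon$.

\begin{lemma}\label{algebra}
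Let $y$ be a $t$-translate of $v$.
\begin{enumerate}
\item We have $L(y)=L(v)-t$, and $y$ is regular if and only if $t\notin L(v)$.
\item We have $\rk(y)\leq\dim\ker(U(v)-t)$.
\item A simple eigenvalue $\lambda$, regarded as a holomorphic function near $v$,
satisfies $U\nabla\lambda=\lambda\nabla\lambda$ and
$\langle\nabla\lambda,v\rangle=h\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $U=J^\top(B^{-1}J)$ and $M=(B^{-1}J)J^\top$ have the same characteristic
polynomial, and their eigenspaces for each nonzero eigenvalue have equal dimension. Now
$M(y)=M(v)-t$ and $\det M=(\det J)^2/\det B$, which gives (1). A root orthogonal to $y$ is
killed by $J(y)$, hence by $M(y)$ and by $U(y)$. The former gives (2) for $t\neq0$. The
latter gives it for $t=0$, where $y\in Wv$.

For (3), take $t=\lambda$ and $q=(\nabla\Delta)(f(y))$. As $\lambda$ is a simple root of
$s\mapsto\Delta(f(v)-s\epsilon)$, we have $q_n\neq0$, and implicit differentiation gives
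$J(v)^\top q=q_n\nabla\lambda$. The vector $J(y)^\top q$ is the gradient of $(\det J)^2$ at
a zero of $\det J$, so it vanishes. Thus $M(y)q=0$, that is, $M(v)q=\lambda q$. Since
$UJ^\top=J^\top M$, the first identity follows. The second is Euler's identity.
\end{proof}

\subsection{Chambers}
We need to lift paths which may end on the hypersurface $\Delta=0$.

\begin{lemma}\label{lift}
Let $\gamma_p:[0,1]\to\CC^n$ be a continuous family of paths with
$\Delta(\gamma_p(s))\neq0$ for $s<1$. Given starting points in $V$ over $\gamma_p(0)$ which
depend continuously on $p$, the paths lift uniquely through $f$, and the endpoints of the
lifts depend continuously on $p$.
\end{lemma}

\begin{proof}
Over $\Delta\neq0$ the map $f$ is a covering, which handles $s<1$. Take arbitrarily small
disjoint balls around the points of $f^{-1}(\gamma_p(1))$. By properness there is $s_0<1$
such that, for $p'$ near $p$, the lift of $\gamma_{p'}$ stays in their union on $[s_0,1)$.
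It therefore stays in the ball it occupies at time $s_0$, which is the same for all $p'$
near $p$.
\end{proof}

Let $\Omega$ be the open set of vectors with no eigenvalue in $[0,\infty)$. These vectors
are regular. As $v_0$ is a $1$-translate of $0$, all its eigenvalues equal $-1$. Let $D$
be the connected component of $\Omega$ containing $v_0$. We call the sets $wD$
{\sf chambers}, and put
\[
A(v)=\{w\in W: v\in w\overline D\}.
\]

\begin{example}
In rank one, $f(x)=U(x)=x^2$. With $v_0=\ii$, the chamber $D$ is the upper half plane.
\end{example}

\begin{lemma}\label{coset}
If $v$ has no eigenvalue in $(0,\infty)$, then $Wv$ meets $\overline D$ in exactly one
point. Equivalently, $A(v)$ is a single coset $W_va$.
\end{lemma}

\begin{proof}
Consider the path $\gamma_v(s)=f(sv)-(1-s^h)\epsilon$ from $f(v_0)$ to $f(v)$. The vectors
over $\gamma_v(s)$ have spectrum $s^hL(v)-(1-s^h)$, so they lie in $\Omega$ for $s<1$. The
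lift starting at $v_0$ thus ends at a point $\pi(v)\in Wv\cap\overline D$. The map $\pi$ is
continuous and constant on orbits, and it fixes $v_0$ because $\gamma_{v_0}$ is constant.
Since $D$ is connected and consists of regular vectors, $\pi$ is the identity on $D$. By
continuity it fixes every point of $\overline D$ at which it is defined. So $\pi(v)$ is the
only point of $Wv\cap\overline D$.
\end{proof}

\subsection{Rotation}
For $\phi\in\RR$ put $A_\phi(v)=A(e^{-\ii\phi/h}v)$. Multiplication by $e^{2\pi\ii/h}$
preserves $\Omega$ and sends $v_0$ to $c^{-1}v_0$, so it sends $D$ to $c^{-1}D$. Therefore
\begin{equation}\label{equivariance}
A_\phi(wv)=wA_\phi(v),\qquad A_\phi(\omega v)=A_{\phi-2\pi/k}(v),\qquad
A_{\phi+2\pi}(v)=A_\phi(v)c.
\end{equation}
Since $\overline D$ is closed,
\begin{equation}\label{semi}
A_{\phi'}(v')\subseteq A_\phi(v)\quad\text{for all $(\phi',v')$ near $(\phi,v)$.}
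\end{equation}
Call $\phi$ {\sf free} for $v$ if it is not an argument of a nonzero eigenvalue of $v$.
Then $A_\phi(v)$ is a coset of $W_v$ by Lemma~\ref{coset}. If $v$ is also regular, this
coset is a single element, which by \eqref{semi} is locally constant in $(\phi,v)$.

Suppose that $v$ is regular and that $\lambda$ is the only eigenvalue, possibly multiple,
on the segment $[0,\lambda]$. Lifting $s\mapsto f(v)-s\lambda\epsilon$ from $v$ leads to a
$\lambda$-translate of $v$, which we denote $y(v,\lambda)$.

\begin{lemma}\label{cross}
Let $v$ be regular, and let $\lambda$ be its only eigenvalue, possibly multiple, of
argument $\phi$. Let $a$ and $a'$ be the values of $A_{\phi'}(v)$ for $\phi'$ just below and
just above $\phi$. Then $a'a^{-1}$ fixes $y(v,\lambda)$.
\end{lemma}

\begin{proof}
After rotating $v$ we may assume $\phi=0$, so that $\lambda>0$. We have
$v\in a\overline D$. For $v'\in aD$, lift $s\mapsto f(v')-s\lambda\epsilon$ from $v'$. The
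eigenvalues move to the left, so the lift stays in $\Omega$ and hence in $aD$. Letting
$v'\to v$ shows that $y=y(v,\lambda)$ lies in $a\overline D$. Likewise
$y\in a'\overline D$. As $y$ has no positive eigenvalue, Lemma~\ref{coset} gives
$a'\in W_ya$.
\end{proof}

\begin{proposition}\label{diag}
For every $v\in V$, the matrix $U(v)$ is diagonalizable, its kernel has dimension
$\rk(v)$, and its image contains $v$.
\end{proposition}

\begin{proof}
Let $\lambda_1,\dots,\lambda_m$ be the distinct eigenvalues of $v$. Choose $t$ so that the
numbers $\lambda_i-t$ are nonzero and have distinct arguments. Apply Lemma~\ref{cross} to a
$t$-translate of $v$ as $\phi$ makes one full turn. By the last identity of
\eqref{equivariance}, a conjugate of $c$ is a product of elements of groups $W_{y_i}$,
where $y_i$ is a $\lambda_i$-translate of $v$. Since $V^c=0$, the fixed spaces of these
$m$ groups intersect in $0$. Lemma~\ref{algebra}(2) now gives
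\[
n\leq\sum_i\rk(y_i)\leq\sum_i\dim\ker(U(v)-\lambda_i)\leq n.
\]
So $U(v)$ is diagonalizable and equality holds in Lemma~\ref{algebra}(2). In particular
$\ker U(v)$ is spanned by the roots orthogonal to $v$. As $U(v)$ is symmetric, its image
is the orthogonal space of its kernel, and this contains $v$.
\end{proof}

We identify a spectrum with the coefficients of its characteristic polynomial, so that
$L$ is a polynomial map $V\to\CC^n$. Let $\CCC$ be the space of sets of $n$ distinct
nonzero numbers, and put $V^\circ=L^{-1}(\CCC)$.

\begin{corollary}\label{cover}
The spectral radius of $U(v)$ lies between two fixed positive multiples of $|v|^h$. The
map $L$ is proper, open and surjective. The set $V^\circ$ is the complement of a
hypersurface, and $L:V^\circ\to\CCC$ is a finite holomorphic covering.
\end{corollary}

\begin{proof}
By Proposition~\ref{diag}, a nonzero vector has a nonzero eigenvalue. Homogeneity and
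compactness of the unit sphere give the bounds. So $L$ is proper, hence open and
surjective. On $V^\circ$ the gradients of the $n$ eigenvalues are nonzero eigenvectors for
distinct eigenvalues, by Lemma~\ref{algebra}(3). Thus $L$ is a proper local biholomorphism
over $\CCC$.
\end{proof}

\section{Galleries}

A {\sf gallery} is a sequence $(a_0,\dots,a_n)$ in $W$ with $a_n=a_0c$ and all
$a_{i-1}^{-1}a_i\in T$. It amounts to an element $a_0$ and a $T$-reduced word for $c$. For
$0<i<n$, the Hurwitz move $\sigma_i$ replaces $a_i$ by $a_{i+1}a_i^{-1}a_{i-1}$ and keeps
the other terms.

\subsection{The gallery of a vector}
Call $\Sigma\in\CCC$ {\sf generic} if its elements have distinct arguments. Choose free
angles $\phi_0<\dots<\phi_n=\phi_0+2\pi$ such that exactly one element $\lambda_i\in\Sigma$
has an argument in $(\phi_{i-1},\phi_i)$. For $v\in L^{-1}(\Sigma)$ write
$A_{\phi_i}(v)=\{a_i\}$. Then $a_n=a_0c$. By Lemma~\ref{algebra}, the point
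$y(v,\lambda_i)$ lies on exactly one mirror. By Lemma~\ref{cross}, $a_ia_{i-1}^{-1}$ is the
reflection in this mirror or the identity, and $\ell_T(c)=n$ excludes the identity. So
$(a_0,\dots,a_n)$ is a gallery, the {\sf gallery of $v$}.

\begin{lemma}\label{hurwitz}
Let $0<i<n$. Move $v$ in $V^\circ$ so that the angles $\phi_j$ with $j\neq i$ stay free
and the arguments of $\lambda_i$ and $\lambda_{i+1}$ exchange their order. If
$|\lambda_{i+1}|<|\lambda_i|$ whenever these arguments agree, the gallery changes by
$\sigma_i$. With the opposite inequality it changes by $\sigma_i^{-1}$.
\end{lemma}

\begin{proof}
The terms $a_j$ with $j\neq i$ do not change. In the first case, $y(v,\lambda_{i+1})$ is
defined throughout and moves continuously. It always lies on exactly one mirror, so that
mirror is constant. At the end this eigenvalue is in position $i$, so the new term $a_i'$
satisfies $a_i'a_{i-1}^{-1}=a_{i+1}a_i^{-1}$. Reversing time gives the second case.
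\end{proof}

\subsection{Averaging}

\begin{proposition}\label{generic}
For generic $\Sigma$, each gallery is the gallery of exactly one $v\in L^{-1}(\Sigma)$.
\end{proposition}

\begin{proof}
The set of galleries which occur is nonempty and stable under left multiplication by $W$.
Lifting loops in $\CCC$ which exchange $\lambda_i$ and $\lambda_{i+1}$ shows that it is
stable under $\sigma_i^{\pm1}$. By (F4), every gallery occurs.

For vectors with the same generic spectrum, write $v\sim v'$ if $A_\phi(v)=A_\phi(v')$ for
all free $\phi$. This says that their galleries agree, for any one choice of angles.
Lifting a path in $\CCC$ between generic spectra preserves this relation. Indeed, after a
small homotopy, the arguments coincide only at finitely many times, and at each of these
just two of them cross. Between crossings we move the angles $\phi_j$ along, and both
galleries are constant. At a crossing we choose $\phi_0$ away from the two arguments, and
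both galleries undergo the same move by Lemma~\ref{hurwitz}. Hence $\sim$ extends to an
equivalence relation on each fiber of $V^\circ\to\CCC$, invariant under path lifting.

Let $\psi(v)$ be the average of the vectors in the class of $v\in V^\circ$. Locally these
vectors are holomorphic functions of $v$, so $\psi$ is holomorphic. They all have the same
spectrum as $v$, so $|\psi(v)|/|v|$ is bounded by Corollary~\ref{cover}. By the theorems
of Riemann and Liouville, $\psi$ extends to a linear map $V\to V$. It commutes with $W$ by
\eqref{equivariance}.

We claim that $\psi(v_0)=v_0$. If all eigenvalues of a vector equal $-1$, its
$(-1)$-translates have only the eigenvalue $0$, and so are zero. Thus
$L^{-1}(L(v_0))=Wv_0$. Now let $v\in D$ tend to $v_0$ through vectors with generic
spectrum. The class of $v$ lies in $\overline D$, since $A_0(v)=\{1\}$. By properness it
tends to $Wv_0\cap\overline D=\{v_0\}$, proving the claim.

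The orbit $Wv_0$ spans $V$, so $\psi$ is the identity. If $v\sim v'$, then
$v=\psi(v)=\psi(v')=v'$.
\end{proof}

\section{Proof of the Main Theorem}

Define
\[
\Theta(v)=U(v)^kv,\qquad \xi(v)=\Theta(v)-v.
\]
The map $\Theta$ is $W$-equivariant and homogeneous of degree $kh+1$.

\subsection{Analysis of $V^\Theta$}

\begin{lemma}\label{fixed}
The map $\Theta$ is an hsop. A vector is fixed by $\Theta$ if and only if all its
eigenvalues satisfy $\lambda^{k+1}=\lambda$. In particular, $V^\Theta$ is finite.
\end{lemma}

\begin{proof}
By Proposition~\ref{diag}, $v$ is a sum of eigenvectors of $U(v)$ with nonzero
eigenvalues. So $\Theta(v)=0$ forces $v=0$, and $\Theta(v)=v$ if all nonzero eigenvalues
are $k^{th}$ roots of unity. For the converse, Lemma~\ref{algebra}(3) and the symmetry of
$U$ give
\begin{equation}\label{ode}
\langle\nabla\lambda,\xi\rangle=h(\lambda^{k+1}-\lambda)
\end{equation}
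on $V^\circ$. Hence for any polynomial $P$ the identity
\[
\langle\nabla\operatorname{tr}P(U),\xi\rangle
=h\sum_{\lambda\in L(v)}P'(\lambda)(\lambda^{k+1}-\lambda)
\]
holds on $V^\circ$, and by continuity on $V$. At a zero of $\xi$, take $P'$ to vanish at
all but one of the distinct eigenvalues.
\end{proof}

\begin{lemma}\label{reduced}
At each $v\in V^\Theta$ the derivative $d\xi_v$ is invertible.
\end{lemma}

\begin{proof}
Let $F_s$ be the flow of the vector field $\ii\xi$. On any bounded time interval it is
defined near $v$. By \eqref{ode}, it moves the eigenvalues along the flow of
$\dot\lambda=\ii h(\lambda^{k+1}-\lambda)$. (This holds on $V^\circ$, which is preserved
because the latter flow keeps points distinct and nonzero, and so it holds everywhere by
continuity.) Near a $k^{th}$ root of unity, the flow multiplies the local coordinate
$1-\lambda^{-k}$ by $e^{\ii khs}$. Near $0$, it multiplies the local coordinate
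$\lambda(1-\lambda^k)^{-1/k}$ by $e^{-\ii hs}$. Thus $L\circ F_{2\pi}=L$ near $v$. If $N$
bounds the size of the fibers of $L$, then $F_\tau$ is the identity near $v$ for
$\tau=2\pi N!$.

Following Bochner \cite{Bochner}, put $K=\ii\,d\xi_v$ and
\[
\beta(x)=\frac1\tau\int_0^\tau e^{-sK}(F_s(x)-v)\,ds.
\]
Since $d(F_s)_v=e^{sK}$, the derivative $d\beta_v$ is the identity. Since the integrand has
period $\tau$, we have $\beta\circ F_s=e^{sK}\beta$. In the chart $\beta$, the field
$\ii\xi$ is therefore the linear field $K$. Its zero $v$ is isolated by Lemma~\ref{fixed},
so $K$ is invertible.
\end{proof}

\subsection{The bijection}
The angles $\alpha_j=(2j-1)\pi/k$ are free for every $v\in V^\Theta$.

\begin{lemma}\label{bijection}
The map $v\mapsto(A_{\alpha_j}(v))_{j\in\ZZ}$ is a bijection from $V^\Theta$ onto the set
of coset sequences of parking functions.
\end{lemma}

\begin{proof}
Fix integers $0\leq m_1\leq\dots\leq m_k\leq m_{k+1}=n$. Let $\Sigma_0$ contain $0$ with
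multiplicity $m_1$ and $e^{2\pi\ii j/k}$ with multiplicity $m_{j+1}-m_j$ for
$1\leq j\leq k$. By Lemma~\ref{fixed}, it suffices to match $L^{-1}(\Sigma_0)$ with the
parking functions having $\ell_T(u_j)=m_j$ for all $j$. These are exactly the values of the
following map on galleries:
\[
\kappa(a_0,\dots,a_n)=[a_0;u_1,\dots,u_k],\qquad u_j=a_0^{-1}a_{m_j}.
\]

Take small disjoint balls of equal radius around the points of $L^{-1}(\Sigma_0)$. Draw
discs of radius $\delta$ around $0$ and the $k^{th}$ roots of unity, and let $\NNN$ be the
set of spectra with as many points in each disc as $\Sigma_0$. Since $L$ is proper and
open, for small $\delta$ the balls cover $L^{-1}(\NNN)$ and the image of each ball contains
$\NNN$. Choose a generic $\Sigma\in\NNN$ whose $m_1$ points near $0$ have arguments in
$(\alpha_1,\alpha_1+\delta)$, and form galleries with $\phi_0=\alpha_1$. For
$x\in L^{-1}(\Sigma)$, let $\bar x$ be the center of the ball containing $x$. Every point of
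$L^{-1}(\Sigma_0)$ arises as some $\bar x$.

Let $(a_0,\dots,a_n)$ be the gallery of $x$. Then $A_{\alpha_1}(x)=\{a_0\}$ and
$A_{\alpha_j+\delta}(x)=\{a_{m_j}\}$ for $1\leq j\leq k$. If the balls and $\delta$ are
small enough, \eqref{semi} gives
\[
A_{\alpha_1}(\bar x)=W_{\bar x}a_0,\qquad
A_{\alpha_j}(\bar x)=W_{\bar x}a_0u_j\quad(1\leq j\leq k).
\]
In particular $a_0u_1a_0^{-1}\in W_{\bar x}$. This element has length $m_1$, which equals
$\rk(\bar x)$ by Proposition~\ref{diag}. So the fixed space of $W_{\bar x}$ is $a_0X$, where
$X=V^{u_1}$, and $W_{\bar x}=a_0W_Xa_0^{-1}$. Together with \eqref{equivariance}, this shows
that $(A_{\alpha_j}(\bar x))_j$ is the coset sequence of $\kappa(a_0,\dots,a_n)$. Since
every gallery occurs, our map has the stated image.

For injectivity, suppose that the galleries $(a_i)$ of $x$ and $(a_i')$ of $x'$ have the
same image under $\kappa$. Then $a_0'a_0^{-1}\in W_{\bar x}$. Multiplying $x$ by this
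element does not change $\bar x$, so we may assume that the galleries agree in positions
$0,m_1,\dots,m_k,n$. By (F4), they are connected by moves $\sigma_i^{\pm1}$ with
$i\notin\{m_1,\dots,m_k\}$. For such $i$, the points $\lambda_i,\lambda_{i+1}\in\Sigma$ lie
in the same disc. Exchanging them along the two sides of the segment joining them realizes
either move by a loop in $\NNN\cap\CCC$, by Lemma~\ref{hurwitz}. Lift the resulting
sequence of loops from $x$. The lift stays in one ball, and it ends at $x'$ by
Proposition~\ref{generic}. Thus $\bar x=\bar x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\Theta$ is an hsop by Lemma~\ref{fixed}. Lemmas~\ref{shift} and \ref{bijection}
give a bijection $V^\Theta\to\Park^{NC}_W(k)$, which is equivariant by
\eqref{equivariance}. This proves (2).

The element $(w,g^d)$ acts on $V$ as $\omega^dw$. Its fixed space $E$ has dimension
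$\mult_w(\omega^{-d})$, which equals $\mult_w(\omega^d)$ because $w$ is real. Since
$\Theta$ commutes with $\omega^dw$, it maps $E$ to itself. The system $\Theta(v)=v$ on $E$
has no solutions at infinity, as $\Theta$ is an hsop, and its solutions are simple by
Lemma~\ref{reduced}. B\'ezout's theorem gives
\[
|V^\Theta\cap E|=(kh+1)^{\dim E}.
\]
The case $E=V$ is (1). In general this is the asserted character of
$V^\Theta\cong\Park^{NC}_W(k)$, and by (1) the module $\Park^{alg}_W(k)$ is the space of
functions on $V^\Theta$.
\end{proof}

\section{The Strong Conjecture}

The Strong Conjecture of \cite{Rhoades} asks for the conclusions of Theorem~\ref{main} for
every hsop $\widetilde\Theta$. By \cite[Theorem 1.2]{Evidence}, Theorem~\ref{main} implies
them for generic $\widetilde\Theta$. The bijections in dimension at most one from
\cite[Section 4]{Rhoades} follow as well.

\begin{proposition}
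For any hsop $\widetilde\Theta$, the points of $V^{\widetilde\Theta}$ with
$\rk(v)\geq n-1$ are in equivariant bijection with the parking functions having
$\dim V^{u_1}\leq1$. The Strong Conjecture holds in rank one.
\end{proposition}

\begin{proof}
On a line $X$ of the form $V^w$, any hsop restricts to $x\mapsto\gamma x^{kh+1}$ with
$\gamma\neq0$, which has $kh+1$ simple fixed points in $X$. So multiplication by a nonzero
scalar carries $V^{\widetilde\Theta}\cap X$ to $V^\Theta\cap X$. Use one scalar for each
$W$-orbit of lines, and compose with our bijection, under which $\rk(v)=\ell_T(u_1)$.
\end{proof}

In \cite[Section 4.2]{Rhoades} these points are also said to have multiplicity one in $V$.
This can fail, and so can the Strong Conjecture.

\begin{example}
For $W$ of type B$_2$ and $k=2$, let
\[
\widetilde\Theta(x,y)=\bigl(x(x^8+x^6y^2+y^8),\;y(y^8+y^6x^2+x^8)\bigr).
\]
The only zero with $xy=0$ is the origin. At a zero with $xy\neq0$, subtracting the two
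octics gives $y^2=\pm x^2$, and then the first octic equals $3x^8$ or $x^8$, a
contradiction. So $\widetilde\Theta$ is an hsop. Its derivative at the fixed point $(1,0)$
is $\mathrm{diag}(9,1)$, so this point has multiplicity greater than one.
\end{example}

\section{Open problems}

Our argument says nothing about nonnesting parking functions, and so does not settle the
problem in \cite[Section 10]{Rhoades} of giving them a natural cyclic action. A solution
to the following would do so.

\begin{problem}
For a Weyl group with root lattice $Q$ and $\Theta(v)=U(v)^kv$, find a natural
$W$-equivariant bijection $V^\Theta\to Q/(kh+1)Q$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Armstrong} D. Armstrong, {\it Generalized noncrossing partitions and
combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. {\bf 202} (2009), no. 949.

\bibitem{ARR} D. Armstrong, V. Reiner and B. Rhoades, {\it Parking spaces},
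Adv. Math. {\bf 269} (2015), 647--706.

\bibitem{BDSW} B. Baumeister, M. Dyer, C. Stump and P. Wegener, {\it A note on the
transitive Hurwitz action on decompositions of parabolic Coxeter elements},
Proc. Amer. Math. Soc. Ser. B {\bf 1} (2014), 149--154.

\bibitem{BessisDual} D. Bessis, {\it The dual braid monoid},
Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003), 647--683.

\bibitem{BessisK} D. Bessis, {\it Finite complex reflection arrangements are $K(\pi,1)$},
Ann. of Math. {\bf 181} (2015), 809--904.

\bibitem{Bochner} S. Bochner, {\it Compact groups of differentiable transformations},
Ann. of Math. {\bf 46} (1945), 372--381.

\bibitem{Chataland} {\it Chataland: Pure noncrossing spaces}, preprint (2026),
arXiv:2612.32697.

\bibitem{DouReport} T. Douvropoulos, {\it Parking space conjectures}, report,
University of Minnesota.

\bibitem{DouCSP} T. Douvropoulos, {\it Cyclic sieving for reduced reflection
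factorizations of the Coxeter element}, S\'em. Lothar. Combin. {\bf 80B} (2018).

\bibitem{DJV} T. Douvropoulos and M. Josuat-Verg\`es, {\it The generalized cluster
complex: refined enumeration of faces and related parking spaces}, arXiv:2209.12540.

\bibitem{Dubrovin} B. Dubrovin, {\it Differential geometry of the space of orbits of a
Coxeter group}, arXiv:hep-th/9303152.

\bibitem{Humphreys} J. E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{Looijenga} E. Looijenga, {\it The complement of the bifurcation variety of a
simple singularity}, Invent. Math. {\bf 23} (1974), 105--116.

\bibitem{Rhoades} B. Rhoades, {\it Parking structures: Fuss analogs}, arXiv:1205.4293.

\bibitem{Evidence} B. Rhoades, {\it Evidence for parking conjectures}, arXiv:1504.06869.

\bibitem{Saito} K. Saito, {\it On a linear structure of the quotient variety by a finite
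reflexion group}, Publ. Res. Inst. Math. Sci. {\bf 29} (1993), 535--579.

\bibitem{Stack} J. Stack, {\it Parking spaces for complex reflection groups},
arXiv:2502.01970.

\end{thebibliography}

\end{document}
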